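\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.2in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\renewcommand{\labelenumi}{(\roman{enumi})}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\no}{\mathsf N}
\newcommand{\ea}{\mathsf E}
\newcommand{\SE}{\mathsf{SE}}
\newcommand{\NW}{\mathsf{NW}}
\newcommand{\bkap}{\boldsymbol\kappa}
\DeclareMathOperator{\cont}{cont}
\DeclareMathOperator{\dil}{dil}

\begin{document}

\title{Cuspidal ribbon tilings via boundary paths}
\author{Claude}
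\date{Autonomous unpublished manuscript}

\begin{abstract}
Abbasian, Difulvio, Muth, Pasternak, Sholtes and Sinclair classified the cuspidal and semicuspidal skew shapes for an arbitrary convex preorder in affine type A. They also showed that each skew shape has exactly one cuspidal Kostant tiling, and that this tiling is bilexicographically maximal. We give a short, self-contained proof of these results. It uses only the two boundary paths of a skew shape and a partial order on the root lattice modulo one root.
\end{abstract}

\maketitle

\section{Introduction}

We first outline the setting. Full definitions are in \S\S\ref{shapesec}--\ref{tilesec}, and Example~\ref{introex} shows a small case.

Let \(e\geq 2\), and let \(\Phi_+\) be the set of positive roots of type \({\tt A}^{(1)}_{e-1}\), with null root \(\delta\). Let \(\Psi\subset\Phi_+\) consist of \(\delta\) and the real positive roots. A convex preorder \(\succeq\) on \(\Phi_+\) is fixed throughout. Each node of a skew shape \(\tau\) carries a residue in \(\ZZ_e=\ZZ/e\ZZ\), and the corresponding simple roots add up to the content \(\cont(\tau)\). A tableau for \(\tau\) is a decomposition into smaller skew shapes, called tiles, listed compatibly with the northwest-to-southeast order on nodes.

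Theorems~A, B and~C below are due to Abbasian, Difulvio, Muth, Pasternak, Sholtes and Sinclair \cite{ADM}. They were motivated by cuspidal systems \cite{Kle,McN} and skew Specht modules \cite{Muth} for Khovanov--Lauda--Rouquier algebras. The contribution of this note is a simpler proof.

\subsection{Cuspidality}
A skew shape whose content is a multiple of \(\beta\in\Psi\) is \emph{semicuspidal} if, in each tableau with two tiles, the first content is a sum of roots \(\preceq\beta\) and the second is a sum of roots \(\succeq\beta\). It is \emph{cuspidal} if its content is a root and these comparisons can be taken strict. In the next two statements, connected components are taken up to residue-preserving translation.

\begin{thmA}
The cuspidal skew shapes are all ribbons. There is one for each real positive root, there are \(e\) of content \(\delta\), and there are no others.
\end{thmA}

\begin{thmB}
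Let \(m\geq1\). For each real positive root \(\beta\), exactly one skew shape of content \(m\beta\) is semicuspidal. The connected semicuspidal skew shapes of content \(m\delta\) correspond bijectively to pairs \((t,\mu)\), where \(t\in\ZZ_e\) and \(\mu\) is a connected skew shape with \(m\) nodes, up to translation.
\end{thmB}

Theorems~\ref{cuspthm} and~\ref{semithm} list all these shapes explicitly, including the disconnected ones.

\subsection{Kostant tilings}
A tiling is \emph{Kostant} if its tiles can be ordered into a tableau with contents \(m_1\beta_1,\dots,m_k\beta_k\), where \(\beta_1\succeq\dots\succeq\beta_k\) lie in \(\Psi\). It is \emph{strict} if the \(\beta_i\) are distinct. Such a tiling \(\Lambda\) determines a Kostant partition \(\bkap^\Lambda\), and Kostant partitions are compared in the bilexicographic order \(\trianglelefteq\).

\begin{thmC}
A nonempty skew shape \(\tau\) has exactly one cuspidal Kostant tiling \(\Gamma_\tau\), and exactly one semicuspidal strict Kostant tiling \(\Gamma^{sc}_\tau\). Every Kostant tiling \(\Lambda\) of \(\tau\) satisfies \(\bkap^\Lambda\trianglelefteq\bkap^{\Gamma_\tau}=\bkap^{\Gamma_\tau^{sc}}\).
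\end{thmC}

Theorem~\ref{tilethm} also includes the two greedy constructions of \(\Gamma_\tau\) and the description of the equality case given in \cite{ADM}.

\subsection{Method and earlier work}
The proof in \cite{ADM} examines how two successively removed ribbons can overlap. There are six configurations to treat for the existence of \(\Gamma_\tau\), and four in each of the real and imaginary classifications. The imaginary case further requires a study of tilings of the plane and an induction on the number of tiles. The later papers \cite{MNSS,AIM} build on these results, and we know of no other proof of them.

We replace that analysis by three observations.
\begin{enumerate}
\item The content of a skew shape is a sum of contents of ribbons that are each removable from the shape itself (Lemma~\ref{layers}). The existence of \(\Gamma_\tau\) follows without locating one ribbon relative to another.
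\item The tiles of \(\Gamma_\tau\) with content \(\prec\beta\) form a removable subset of least weight, where weight means content modulo \(\beta\). Examining the case of equality gives both uniqueness statements and both halves of the bilexicographic bound at once (Proposition~\ref{compare}).
\item A connected skew shape has a southeast rim and a northwest rim of the same content. In a semicuspidal shape, this forces the two boundary paths to take a prescribed common step except at positions of weight zero (Proposition~\ref{steps}). Theorems~A and~B can then be read off.
\end{enumerate}

Several ingredients are borrowed, although we prove everything we use. The cuspidal ribbons, dilation, the removal of minimal ribbons and the reflection symmetry come from \cite{ADM}. Removing a ribbon by exchanging two steps of a boundary path is classical \cite[\S2.7]{JK}, and Lemma~\ref{layers} can be viewed as an instance of basis exchange in a lattice path matroid \cite{BMN}. Lemma~\ref{weight} is a variant of McNamara's separation theorem \cite[Theorem~3.2]{McN}, and its proof adapts his argument; see also \cite[\S2.5]{BKT}, and \cite{Bar} for the related translation-invariant orders on \(\ZZ\). Observation (ii) is modelled on the description of Harder--Narasimhan filtrations by extremal submodules in \cite[\S1.4]{BKT}.

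\begin{example}\label{introex}
Let \(e=2\) and \(\alpha_1\succ\delta+\alpha_1\succ\dots\succ\delta\succ\dots\succ\delta+\alpha_0\succ\alpha_0\). Here are the residues of a Young diagram \(\tau\) of content \(3\delta\), and the three tiles of \(\Gamma_\tau\):
\[
\begin{matrix}0&1&0&1\\1&0&&\end{matrix}
\qquad\qquad\qquad
\begin{matrix}A&A&B&B\\A&C&&\end{matrix}
\]
The tiles \(A,B,C\) have contents \(\delta+\alpha_1\succ\delta\succ\alpha_0\). They are found in the order \(C,B,A\), by repeatedly removing from the southeast a ribbon of least content.
\end{example}

\section{Ribbons and skew shapes}\label{shapesec}

We write \(\NN=\{1,2,\dots\}\), and \([a,b)=\{a,\dots,b-1\}\) for integers \(a<b\).

\subsection{Nodes and skew shapes}
A \emph{node} is a pair \(u=(u_1,u_2)\in\ZZ^2\), drawn as a box in row \(u_1\) and column \(u_2\) of a matrix. It lies on \emph{diagonal} \(u_2-u_1\). We write \(u\searrow v\) if \(u_1\leq v_1\) and \(u_2\leq v_2\). A \emph{skew shape} is a finite set of nodes that is convex for this partial order. Connectedness refers to boxes sharing an edge. A \emph{ribbon} is a nonempty connected skew shape with at most one node on each diagonal.

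\subsection{Tilings and tableaux}
Let \(\tau\) be a skew shape. A subset \(F\subseteq\tau\) is \emph{\(\SE\)-removable} if \(u\in F\), \(v\in\tau\) and \(u\searrow v\) imply \(v\in F\). Its complement \(\tau\setminus F\) is then called \emph{\(\NW\)-removable}. Both are skew shapes, and we allow \(F=\varnothing\) and \(F=\tau\). For such \(F\), the following facts and their \(\NW\) analogues are immediate:
\begin{itemize}
\item \(F\cap\sigma\) is \(\SE\)-removable in any skew shape \(\sigma\subseteq\tau\);
\item an \(\SE\)-removable subset of \(F\) is \(\SE\)-removable in \(\tau\);
\item if \(F'\) is \(\SE\)-removable in \(\tau\setminus F\), then \(F\cup F'\) is \(\SE\)-removable in \(\tau\).
\end{itemize}
A \emph{tiling} of \(\tau\) is a partition of \(\tau\) into nonempty skew shapes. An ordering \((\lambda_1,\dots,\lambda_k)\) of the tiles is a \emph{tableau} if each union \(\lambda_i\cup\dots\cup\lambda_k\) is \(\SE\)-removable. Equivalently, \(u\in\lambda_i\), \(v\in\lambda_j\) and \(u\searrow v\) imply \(i\leq j\).

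\subsection{Boundary paths}
A \emph{path} is a function \(p:\ZZ\to\ZZ\) with \(p(d-1)-p(d)\in\{0,1\}\) for all \(d\). Its \emph{\(d\)th step} \(p_d\) is the letter \(\ea\) if this difference is \(0\), and \(\no\) if it is \(1\). The sets
\[
J(p)=\{(r,r+d)\mid d\in\ZZ,\ r\leq p(d)\}
\]
are exactly the sets of nodes that are closed under moving north or west and have a last node on every diagonal. The last node on diagonal \(d\) is the east or north neighbour of the last node on diagonal \(d-1\), according to \(p_d\).

Let \(\tau\) be a nonempty skew shape. The nodes \(v\) with \(v\searrow u\) for some \(u\in\tau\) form such a set \(J(q)\). By convexity \(J(q)\setminus\tau\) is another, say \(J(p)\). So \(\tau=J(q)\setminus J(p)\), which we write as \(\tau=q/p\). Conversely, any paths \(p\leq q\) that agree outside a finite set define a skew shape \(q/p\). The number of its nodes on diagonal \(d\) is \(h(d)=q(d)-p(d)\), and
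\begin{equation}\label{jump}
h(d)-h(d-1)=
\begin{cases}
1&\text{if }(p_d,q_d)=(\no,\ea),\\
-1&\text{if }(p_d,q_d)=(\ea,\no),\\
0&\text{if }p_d=q_d.
\end{cases}
\end{equation}

Two comparable nodes of \(\tau\) span a rectangle inside \(\tau\), so they lie in the same component. Hence components are both \(\SE\)- and \(\NW\)-removable. Adjacent nodes lie on consecutive diagonals, and the last nodes of two consecutive occupied diagonals are adjacent. Hence the components correspond to the maximal intervals on which \(h>0\).

It follows that a connected shape occupying the diagonals \([a,b)\) is recorded, up to translation, by its two \emph{boundary words} \(p_a\cdots p_b\) and \(q_a\cdots q_b\). A pair of words occurs in this way exactly when \eqref{jump}, started from \(h(a-1)=0\), gives \(h>0\) on \([a,b)\) and \(h(b)=0\).

\subsection{Removable ribbons}
Let \(\tau=q/p\) and \(h=q-p\). A ribbon \emph{on} \([a,b)\) is one that occupies exactly these diagonals.

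\begin{lemma}\label{swap}
Suppose \(h>0\) on \([a,b)\). Then \(\tau\) has an \(\SE\)-removable ribbon on \([a,b)\) if and only if \((q_a,q_b)=(\ea,\no)\). It has an \(\NW\)-removable ribbon on \([a,b)\) if and only if \((p_a,p_b)=(\no,\ea)\).
\end{lemma}

\begin{proof}
The \(\SE\)-removable subsets are the shapes \(q/r\), for paths \(r\) with \(p\leq r\leq q\). Such a shape is a ribbon on \([a,b)\) exactly when \(q-r\) is the indicator function of \([a,b)\). Subtracting this function from \(q\) raises \(q(a-1)-q(a)\) by one, lowers \(q(b-1)-q(b)\) by one, and changes no other difference. The result is therefore a path exactly when \((q_a,q_b)=(\ea,\no)\). For the second claim, add the indicator function to \(p\).
\end{proof}

\begin{lemma}\label{layers}
The function \(h\) is a sum of indicator functions of intervals, each of which carries both an \(\SE\)-removable and an \(\NW\)-removable ribbon of \(\tau\).
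\end{lemma}

\begin{proof}
For each \(k\geq1\), split \(\{d\mid h(d)\geq k\}\) into maximal intervals. The indicator functions of all these intervals add up to \(h\). If \([a,b)\) is one of them, then \(h(a)>h(a-1)\) and \(h(b)<h(b-1)\). Now apply \eqref{jump} and Lemma~\ref{swap}.
\end{proof}

\section{Positive roots and convex preorders}\label{rootsec}

Let \(\ZZ I\) be the free abelian group on the simple roots \(\alpha_i\), \(i\in\ZZ_e\). For integers \(a<b\) put
\[
\alpha_{a,b}=\alpha_a+\dots+\alpha_{b-1},\qquad \alpha_{b,a}=-\alpha_{a,b},\qquad \alpha_{a,a}=0.
\]
Then \(\alpha_{a,b}+\alpha_{b,c}=\alpha_{a,c}\) and \(\alpha_{a+e,b+e}=\alpha_{a,b}\) for all \(a,b,c\). The set \(\Phi_+\) consists of the \(\alpha_{a,b}\) with \(a<b\), and \(b-a\) is the \emph{height} of this root. The root is \emph{imaginary} if \(e\) divides its height, that is, if it is a multiple of \(\delta=\alpha_{0,e}\). Otherwise it is \emph{real}. We will use the additive map
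\[
\partial:\ZZ I\to\textstyle\bigoplus_{i\in\ZZ_e}\ZZ\varepsilon_i,\qquad \alpha_i\mapsto\varepsilon_{i+1}-\varepsilon_i,
\]
which sends \(\alpha_{a,b}\) to \(\varepsilon_b-\varepsilon_a\). It shows in particular that a real root \(\alpha_{a,b}\) determines \(a\) modulo \(e\).

\subsection{Convex preorders}
Let \(\succeq\) be a total preorder on \(\Phi_+\), with associated equivalence \(\approx\). It is \emph{convex} if:
\begin{enumerate}
\item \(\gamma\succeq\gamma+\gamma'\succeq\gamma'\) whenever \(\gamma\succeq\gamma'\) and \(\gamma+\gamma'\in\Phi_+\);
\item two distinct roots are equivalent exactly when both are imaginary.
\end{enumerate}
Thus \(\Psi\) is totally ordered, and each class of \(\approx\) has a single element of \(\Psi\), which is its member of least height.

\subsection{Weights}
For \(\beta\in\Psi\), let \(w_\beta:\ZZ I\to\ZZ I/\ZZ\beta\) be the quotient map. We call \(w_\beta(\theta)\) the \emph{weight} of \(\theta\).

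\begin{lemma}\label{weight}
The group \(\ZZ I/\ZZ\beta\) has a partial order, compatible with addition, such that for \(\gamma\in\Phi_+\) the weight \(w_\beta(\gamma)\) is \(>0\), \(=0\) or \(<0\) according as \(\gamma\succ\beta\), \(\gamma\approx\beta\) or \(\gamma\prec\beta\).
\end{lemma}

\begin{proof}
Put \(s(\gamma)=1,0,-1\) in these three cases, and extend \(s\) to an odd function on \(\Phi=\{\alpha_{a,b}\mid a,b\in\ZZ\}\). We claim:
\[
\text{if } x_1,\dots,x_k\in\Phi \text{ have sum } 0 \text{ and all } s(x_i)\geq0, \text{ then all } s(x_i)=0.
\]
This is clear if at most two terms are nonzero. Three nonzero terms with sum zero have the form \(\pm(\gamma,\gamma',-\gamma-\gamma')\), with \(\gamma,\gamma',\gamma+\gamma'\in\Phi_+\). For the sign \(+\), we have \(\gamma,\gamma'\succeq\beta\succeq\gamma+\gamma'\). Convexity then makes \(\gamma+\gamma'\) equivalent to \(\beta\) and to one of its summands. So \(\gamma+\gamma'\) and that summand are imaginary, the other summand is imaginary too, and all three are \(\approx\beta\). For the sign \(-\), reverse the inequalities.

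Let \(k>3\). If every \(x_i\) is a multiple \(m_i\delta\), then \(s(x_i)=s(\delta)\operatorname{sgn}(m_i)\), and the claim follows from \(\sum m_i=0\). Otherwise, say \(x_1=\alpha_{a,b}\) with \(a\not\equiv b\pmod e\). Since \(\sum\partial x_i=0\), another term, say \(x_2\), can be written as \(\alpha_{b,c}\). Then \(y=x_1+x_2\) lies in \(\Phi\). The case \(k=3\), applied to \((x_1,x_2,-y)\), shows that \(s(y)\geq0\), and that \(s(y)=0\) forces \(s(x_1)=s(x_2)=0\). Induction applied to \((y,x_3,\dots,x_k)\) completes the proof of the claim.

Let \(C\) be the monoid generated by the \(w_\beta(x)\) with \(x\in\Phi\) and \(s(x)\geq0\). If a sum of such \(x\) lies in \(\ZZ\beta\), we can make it zero by adjoining copies of \(\pm\beta\), so all its terms have \(s(x)=0\). Also \(s(x)=0\) implies \(x\in\ZZ\beta\). Hence \(C\cap-C=\{0\}\), and \(w_\beta(x)\neq0\) when \(s(x)=1\). Take \(C\) as the set of elements \(\geq0\).
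\end{proof}

In a partially ordered group, a sum of elements \(\geq0\) is \(\geq 0\), and it vanishes only if every term does. We use this constantly. For instance, if \(\gamma\in\Phi_+\) has a positive multiple in \(\NN\beta\), then \(w_\beta(\gamma)=0\) and so \(\gamma\approx\beta\). In particular the sets \(\NN\beta\), for \(\beta\in\Psi\), are disjoint.

\subsection{Kostant partitions}
A \emph{Kostant partition} of \(\theta\in\ZZ I\) is a family \(\bkap=(\kappa_\beta)_{\beta\in\Psi}\) of nonnegative integers with \(\sum\kappa_\beta\beta=\theta\). For two Kostant partitions of \(\theta\), we write \(\bkap\trianglelefteq\bkap'\) if they are equal, or if \(\kappa_\beta<\kappa'_\beta\) at both the least and the greatest \(\beta\) where they differ. This is the \emph{bilexicographic} order.

\section{Content and cuspidality}\label{cuspsec}

\subsection{Content}
The \emph{residue} of a node is its diagonal modulo \(e\). The \emph{content} of a finite set \(X\) of nodes is \(\cont(X)=\sum_{u\in X}\alpha_{u_2-u_1}\), and we abbreviate \(w_\beta(\cont(X))\) to \(w_\beta(X)\). A ribbon on \([a,b)\) has content \(\alpha_{a,b}\). Applying Lemma~\ref{layers} to a removable subset of \(\tau\) gives the following.

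\begin{corollary}\label{sum}
The content of an \(\SE\)-removable subset of \(\tau\) is a sum of contents of \(\SE\)-removable ribbons of \(\tau\), with repetitions allowed. The same holds with \(\NW\) in place of \(\SE\).
\end{corollary}

\subsection{Cuspidal and semicuspidal shapes}

\begin{definition}\label{cuspdef}
Let \(\beta\in\Psi\), and let \(\tau\) be a skew shape with \(\cont(\tau)\in\NN\beta\). Then \(\tau\) is \emph{semicuspidal}, or \emph{\(\beta\)-semicuspidal}, if for every \(\SE\)-removable \(F\neq\varnothing,\tau\),
\[
\cont(F)\text{ is a sum of roots }\succeq\beta,\qquad \cont(\tau\setminus F)\text{ is a sum of roots }\preceq\beta.
\]
It is \emph{cuspidal} if moreover \(\cont(\tau)\in\Phi_+\) and these roots can be chosen \(\succ\beta\) and \(\prec\beta\) respectively.
\end{definition}

In \cite{ADM}, any \(\beta\in\Phi_+\) is allowed, and a cuspidal shape is compared with its own content. This gives the same notions, since a root in \(\NN\beta\) is equivalent to \(\beta\). Note that the displayed conditions also hold for \(F=\varnothing\) and \(F=\tau\), if we allow empty sums. Note also that no root of smaller height than \(\beta\in\Psi\) is equivalent to \(\beta\). Therefore
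\begin{equation}\label{small}
\text{a semicuspidal skew shape with content in \(\Psi\) is cuspidal.}
\end{equation}

\begin{lemma}\label{test}
Let \(\beta\in\Psi\). A nonempty skew shape \(\tau\) is \(\beta\)-semicuspidal if and only if \(w_\beta\geq0\) on its \(\SE\)-removable ribbons and \(w_\beta\leq0\) on its \(\NW\)-removable ribbons.
\end{lemma}

\begin{proof}
Necessity follows from Lemma~\ref{weight}. Conversely, the inequalities say that these ribbons have contents \(\succeq\beta\) and \(\preceq\beta\) respectively, so Corollary~\ref{sum} supplies the sums required in Definition~\ref{cuspdef}. Applied to \(\tau\) itself, it gives \(0\leq w_\beta(\tau)\leq0\), so \(\cont(\tau)\in\NN\beta\).
\end{proof}

\subsection{Minimal ribbons}
An \(\SE\)-removable ribbon of \(\tau\) is \emph{minimal} if its content is \(\preceq\) that of every other. \emph{Maximal} \(\NW\)-removable ribbons are defined dually.

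\begin{lemma}\label{greedy}
A nonempty skew shape \(\tau\) has a minimal \(\SE\)-removable ribbon with content in \(\Psi\). Any such ribbon \(\xi\) is cuspidal, and every \(\SE\)-removable ribbon of \(\tau\setminus\xi\) has content \(\succeq\cont(\xi)\).
\end{lemma}

\begin{proof}
Write \(\tau=q/p\). Removable ribbons exist by Lemma~\ref{layers}; take a shortest minimal one, on \([a,b)\) say. Suppose its content is \(m\delta\) with \(m>1\). By Lemma~\ref{swap}, there is an \(\SE\)-removable ribbon on \([a,a+e)\) if \(q_{a+e}=\no\), and on \([a+e,b)\) if \(q_{a+e}=\ea\). This ribbon is shorter and has imaginary content, a contradiction.

Now let \(\xi\) be minimal with content \(\beta\in\Psi\). By Corollary~\ref{sum}, we have \(w_\beta(F)\geq0\) for every \(\SE\)-removable \(F\subseteq\tau\). If \(F\) is \(\SE\)-removable in \(\xi\), this gives \(w_\beta(F)\geq0\) and \(w_\beta(\xi\setminus F)=-w_\beta(F)\leq0\). So \(\xi\) is cuspidal, by Lemma~\ref{test} and \eqref{small}. If \(\xi'\) is an \(\SE\)-removable ribbon of \(\tau\setminus\xi\), it gives \(w_\beta(\xi')=w_\beta(\xi\cup\xi')\geq0\), that is, \(\cont(\xi')\succeq\beta\).
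\end{proof}

\section{Kostant tilings}\label{tilesec}

A tableau \((\lambda_1,\dots,\lambda_k)\) is \emph{Kostant} if \(\cont(\lambda_i)\in\NN\beta_i\) for some \(\beta_1\succeq\dots\succeq\beta_k\) in \(\Psi\). Its tiling \(\Lambda\) is then a \emph{Kostant tiling}, which is \emph{strict} if the \(\beta_i\) are distinct. A tiling is \emph{(semi)cuspidal} if all its tiles are. For \(\beta\in\Psi\), let \(\Lambda_\beta\) be the union of the \(\lambda_i\) with \(\beta_i=\beta\), and let \(\Lambda_{\prec\beta}\) be the union of those with \(\beta_i\prec\beta\). The Kostant partition \(\bkap^\Lambda\) is defined by \(\cont(\Lambda_\beta)=\kappa^\Lambda_\beta\beta\).

\subsection{Comparing two tilings}

\begin{proposition}\label{compare}
Let \(\Gamma\) and \(\Lambda\) be Kostant tilings of \(\tau\), with \(\Gamma\) semicuspidal, and let \(\beta\in\Psi\). Suppose that \(\bkap^\Lambda\) and \(\bkap^\Gamma\) agree at all roots \(\prec\beta\), or that they agree at all roots \(\succ\beta\). Then \(\Lambda_\beta\subseteq\Gamma_\beta\). If \(\Gamma\) is cuspidal, then each tile of \(\Lambda\) in \(\Lambda_\beta\) is a union of tiles of \(\Gamma\).
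\end{proposition}

\begin{proof}
Put \(w=w_\beta\) and \(M=\Gamma_{\prec\beta}\). For any \(\SE\)-removable \(F\subseteq\tau\),
\[
w(F)-w(M)=\sum_{\gamma\in\Gamma,\ \gamma\subseteq M}\bigl(-w(\gamma\setminus F)\bigr)\;+\sum_{\gamma\in\Gamma,\ \gamma\not\subseteq M}w(\gamma\cap F).
\]
Each \(\gamma\) is semicuspidal, and \(\gamma\cap F\) is \(\SE\)-removable in \(\gamma\). So in the first sum, \(\cont(\gamma\setminus F)\) is a sum of roots \(\prec\beta\). In the second, \(\cont(\gamma\cap F)\) is a sum of roots \(\succeq\beta\), and these are \(\succ\beta\) unless \(\gamma\subseteq\Gamma_\beta\). All terms on the right are therefore \(\geq0\), and
\begin{equation}\label{sandwich}
w(F)=w(M)\quad\Longrightarrow\quad M\subseteq F\subseteq M\cup\Gamma_\beta.
\end{equation}
If \(\Gamma\) is cuspidal, a tile \(\gamma\subseteq\Gamma_\beta\) contributes a positive term unless \(\gamma\cap F\) is \(\varnothing\) or \(\gamma\). In that case \(w(F)=w(M)\) also implies that \(F\) is a union of tiles of \(\Gamma\).

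Either hypothesis on \(\beta\) gives \(w(\Lambda_{\prec\beta})=w(M)\). This is immediate for the first. For the second, subtract the tiles with roots \(\succ\beta\) from \(\tau\) and use \(w(\beta)=0\). Now let \((\lambda_1,\dots,\lambda_k)\) be a Kostant tableau for \(\Lambda\), and let \(\lambda_i\subseteq\Lambda_\beta\). The sets \(F=\lambda_i\cup\dots\cup\lambda_k\) and \(F'=F\setminus\lambda_i\) are \(\SE\)-removable, and each consists of \(\Lambda_{\prec\beta}\) together with tiles of weight zero. Both thus have weight \(w(M)\). By \eqref{sandwich}, \(\lambda_i=F\setminus F'\) lies in \(\Gamma_\beta\), and it is a union of tiles of \(\Gamma\) when \(\Gamma\) is cuspidal.
\end{proof}

\subsection{Main theorem on tilings}

\begin{theorem}\label{tilethm}
Let \(\tau\) be a nonempty skew shape.
\begin{enumerate}
\item There is exactly one cuspidal Kostant tiling \(\Gamma_\tau\) of \(\tau\). It is obtained by repeatedly removing a minimal \(\SE\)-removable ribbon with content in \(\Psi\), whatever choices are made. It is also obtained by repeatedly removing a maximal \(\NW\)-removable ribbon with content in \(\Psi\).
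\item There is exactly one semicuspidal strict Kostant tiling \(\Gamma^{sc}_\tau\) of \(\tau\). Its tiles are the nonempty sets \((\Gamma_\tau)_\beta\), so \(\bkap^{\Gamma_\tau^{sc}}=\bkap^{\Gamma_\tau}\).
\item Every Kostant tiling \(\Lambda\) of \(\tau\) satisfies \(\bkap^\Lambda\trianglelefteq\bkap^{\Gamma_\tau}\). Equality holds if and only if, for each \(\beta\in\Psi\), every tile of \(\Lambda\) with content in \(\NN\beta\) is a union of tiles of \(\Gamma_\tau\) of content \(\beta\).
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Existence.} By Lemma~\ref{greedy}, the first removal procedure exhausts \(\tau\) and produces cuspidal ribbons with weakly increasing contents. In reverse order they form a cuspidal Kostant tableau; call its tiling \(\Gamma_\tau\). Merging the tiles of equal content gives a strict Kostant tiling. Each merged tile \((\Gamma_\tau)_\beta\) is semicuspidal, as one sees by intersecting a removable subset with the constituent ribbons and adding contents.

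\emph{Maximality.} Let \(\Gamma\) be any semicuspidal Kostant tiling, and \(\Lambda\) any Kostant tiling. Suppose \(\bkap^\Lambda\neq\bkap^\Gamma\), and let \(\beta\) be the least or the greatest root where they differ. Proposition~\ref{compare} gives \(\Lambda_\beta\subseteq\Gamma_\beta\), so \(\kappa_\beta^\Lambda<\kappa_\beta^\Gamma\). Thus \(\bkap^\Lambda\trianglelefteq\bkap^\Gamma\) in all cases. If \(\bkap^\Lambda=\bkap^\Gamma\), the proposition applies to every \(\beta\). Then \(\Lambda_\beta=\Gamma_\beta\) for all \(\beta\), and if \(\Gamma\) is cuspidal, every tile of \(\Lambda\) is a union of tiles of \(\Gamma\). This proves (iii), the converse in its last sentence being clear.

\emph{Uniqueness.} If \(\Gamma\) and \(\Lambda\) are both semicuspidal, the previous paragraph applies in both directions. So \(\bkap^\Lambda=\bkap^\Gamma\), and \(\Lambda_\beta=\Gamma_\beta\) for all \(\beta\). If both are strict, these sets are their tiles, so \(\Lambda=\Gamma\). If both are cuspidal, each refines the other, and again \(\Lambda=\Gamma\).

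Finally, the reflection \((u_1,u_2)\mapsto(-u_2,-u_1)\) preserves diagonals and reverses \(\searrow\). Combined with reversing \(\succeq\), it preserves cuspidal Kostant tilings and exchanges the two removal procedures. So the second procedure also gives \(\Gamma_\tau\).
\end{proof}

\section{Semicuspidal skew shapes}\label{semisec}

\subsection{Connected shapes}

\begin{proposition}\label{steps}
Let \(\beta\in\Psi\), and let \(\tau=q/p\) be a connected skew shape occupying the diagonals \([a,b)\). Then \(\tau\) is \(\beta\)-semicuspidal if and only if \(\alpha_{a,b}\approx\beta\) and, for \(a<j<b\),
\[
p_j=q_j=\no\ \text{ whenever }\alpha_{a,j}\succ\beta,\qquad p_j=q_j=\ea\ \text{ whenever }\alpha_{a,j}\prec\beta.
\]
\end{proposition}

\begin{proof}
Put \(f(j)=w_\beta(\alpha_{a,j})\), so that a ribbon on \([i,j)\) has weight \(f(j)-f(i)\). By \eqref{jump} we have \(p_a=q_b=\no\) and \(q_a=p_b=\ea\). The stated condition is therefore equivalent to the following, for all \(a\leq j\leq b\):
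\begin{equation}\label{signs}
f(j)\geq0\ \text{ if \(p_j\) or \(q_j\) is \(\no\)},\qquad f(j)\leq0\ \text{ if \(p_j\) or \(q_j\) is \(\ea\)}.
\end{equation}
We use Lemmas~\ref{swap} and~\ref{test} in both directions.

Suppose \(\tau\) is \(\beta\)-semicuspidal. The interval \([a,b)\) carries a removable ribbon of each kind, so \(f(b)=0=f(a)\). Let \(a<j<b\). If \(q_j=\no\), there is an \(\SE\)-removable ribbon on \([a,j)\). If \(p_j=\no\), there is an \(\NW\)-removable ribbon on \([j,b)\). Either one gives \(f(j)\geq0\). Likewise \(q_j=\ea\) gives an \(\SE\)-removable ribbon on \([j,b)\), and \(p_j=\ea\) gives an \(\NW\)-removable ribbon on \([a,j)\). Either one gives \(f(j)\leq0\).

Conversely, assume \eqref{signs}. An \(\SE\)-removable ribbon on \([i,j)\) has \((q_i,q_j)=(\ea,\no)\), so its weight is \(\geq0\). An \(\NW\)-removable one has \((p_i,p_j)=(\no,\ea)\), so its weight is \(\leq0\).
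\end{proof}

\subsection{Cuspidal ribbons and dilation}
Up to residue-preserving translation, a connected skew shape is determined by its boundary words and its \emph{initial residue}, which is the residue of its first diagonal.

Let \(\beta=\alpha_{a,b}\in\Psi\). For \(a<j<b\) we have \(\alpha_{a,j}\not\approx\beta\). Let \(z_j\) be \(\no\) if \(\alpha_{a,j}\succ\beta\), and \(\ea\) if \(\alpha_{a,j}\prec\beta\). With \(z=z_{a+1}\cdots z_{b-1}\), the boundary words \(\no z\ea\) and \(\ea z\no\) define a ribbon on \([a,b)\), which depends only on \(\beta\) and on \(a\) modulo \(e\). For real \(\beta\) this residue is determined by \(\beta\), and we call the ribbon \(\zeta^\beta\). For \(\beta=\delta\) and initial residue \(t\in\ZZ_e\), we call it \(\zeta^t\).

Now let \(z\) be the word of length \(e-1\) belonging to \(\zeta^t\), and let \(\mu\) be a nonempty connected skew shape with boundary words \(x_0\cdots x_n\) and \(y_0\cdots y_n\). The \emph{dilation} \(\dil_t(\mu)\) is the shape with initial residue \(t\) and boundary words
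\begin{equation}\label{dil}
x_0\,z\,x_1\,z\cdots z\,x_n\qquad\text{and}\qquad y_0\,z\,y_1\,z\cdots z\,y_n.
\end{equation}
By \eqref{jump}, inserting \(z\) repeats each diagonal length of \(\mu\) exactly \(e\) times. So \(\dil_t(\mu)\) is a connected skew shape of content \(|\mu|\delta\).

Geometrically, each node of \(\mu\) becomes a copy of \(\zeta^t\). The copy for its east or north neighbour begins just east or north of where this copy ends. This is the dilation of \cite{ADM}.

\subsection{Main theorems on shapes}
List the components of a skew shape from northeast to southwest. Two skew shapes are \emph{\(e\)-similar} if their lists agree term by term up to residue-preserving translation. Every finite list of nonempty connected shapes occurs: translate each one, preserving residues, until it lies strictly northeast of the next.

\begin{theorem}\label{semithm}
Let \(m\in\NN\). Up to \(e\)-similarity:
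\begin{enumerate}
\item for real \(\beta\), the only semicuspidal skew shape of content \(m\beta\) consists of \(m\) components, each a copy of \(\zeta^\beta\);
\item the semicuspidal skew shapes of content \(m\delta\) are those with components
\[
\dil_{t_1}(\mu_1),\ \dots,\ \dil_{t_k}(\mu_k),
\]
where \(t_i\in\ZZ_e\) and the \(\mu_i\) are nonempty connected skew shapes with \(\sum|\mu_i|=m\). The shape determines the \(t_i\), and it determines the \(\mu_i\) up to translation.
\end{enumerate}
\end{theorem}

\begin{proof}
The removable ribbons of a skew shape are those of its components. By Lemma~\ref{test}, it is therefore \(\beta\)-semicuspidal exactly when all its components are. So we may assume that it is connected, and apply Proposition~\ref{steps}.

For real \(\beta\), the condition \(\alpha_{a,b}\approx\beta\) means \(\alpha_{a,b}=\beta\). The remaining conditions prescribe every interior step, and say precisely that the shape is \(\zeta^\beta\).

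For \(\beta=\delta\), the condition \(\alpha_{a,b}\approx\delta\) means that \(e\) divides \(b-a\). The weight \(w_\delta(\alpha_{a,j})\) depends only on \(j\) modulo \(e\), and it vanishes exactly when \(j\equiv a\). So the remaining conditions say precisely that the boundary words have the form \eqref{dil}, where \(t\) is the residue of \(a\). By \eqref{jump}, deleting the copies of \(z\) leaves the boundary words of a connected skew shape \(\mu\), which is unique up to translation.
\end{proof}

\begin{theorem}\label{cuspthm}
Up to residue-preserving translation, the cuspidal skew shapes are the ribbons \(\zeta^\beta\), for \(\beta\) real, and \(\zeta^t\), for \(t\in\ZZ_e\). These are pairwise distinct.
\end{theorem}

\begin{proof}
If \(\tau\) is cuspidal, then \(\{\tau\}\) is a cuspidal Kostant tiling. By Theorem~\ref{tilethm}(i), \(\tau\) is a ribbon with content in \(\Psi\). Together with \eqref{small}, this shows that the cuspidal shapes are exactly the semicuspidal shapes with content in \(\Psi\). Now take \(m=1\) in Theorem~\ref{semithm}, noting that \(\dil_t\) sends a single node to \(\zeta^t\).
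\end{proof}

\end{document}
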